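\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{An elementary proof of the Abbes--Saito theorem\\ on ramification filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of the two ramification filtrations of Abbes and Saito, their left continuity, the rationality of their jumps, and their compatibility with base change and with the classical theory. A direct argument on the roots of a polynomial over a ring of power series replaces formal models, the reduced fiber theorem and semi-stable reduction.
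\end{abstract}

\section{Introduction}

Fix a field $K$, complete for a discrete valuation, with arbitrary residue field and absolute Galois group $G$. To a finite separable extension of $K$ and a rational number $a>0$, Abbes and Saito \cite{AS} attach two affinoid varieties, one of them called logarithmic. Their main theorem consists of the following assertions:
\begin{itemize}
\item[(i)] the geometric connected components of these varieties define separated decreasing filtrations $(G^a)$ and $(G^a_{\log})$ of $G$;
\item[(ii)] each filtration is left continuous and jumps only at rational numbers;
\item[(iii)] $G^a$ is the inertia group for $0<a\leq 1$, and $G^{1+}=G^{0+}_{\log}$ is the wild inertia group;
\item[(iv)] the first filtration is compatible with unramified base change, and the second with tame base change;
\item[(v)] for a perfect residue field, $G^{a+1}=G^a_{\log}$ is the classical group of upper index $a$.
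\end{itemize}
We prove all of them, with the original definitions and no restriction on $K$.

The deepest is (ii). In \cite{AS}, it comes from a theorem on the components of a varying sub-domain of an arbitrary geometrically reduced affinoid variety. The proof of that theorem uses formal models, the reduced fiber theorem \cite{BLR}, semi-stable reduction of curves and the Gerritzen--Grauert theorem. Saito's later and more general construction by schemes \cite{Sa} also rests on the reduced fiber theorem and on semi-stable reduction. General results on the variation of components are due to Poineau \cite{Po} and, by model theory, to Hrushovski and Loeser \cite{HL}. None of these results is used here.

Our argument runs as follows. A Galois extension is a tower of extensions with monogenic valuation rings. So its affinoid variety, logarithmic or not, is a covering of a polydisc given by a triangular system of monic equations. To prove (ii) we need not follow all the components as $a$ varies; we only need to know when this covering is split. That can be tested one equation at a time, because each sheet of a split covering is again a polydisc. We are left with one monic polynomial whose roots are power series differing by units. Proposition \ref{key} says that if the roots converge on a closed polydisc of rational valuative radius, or on an open polydisc of irrational valuative radius, then they converge on a larger one. Its proof uses Gauss's lemma and the concavity of Gauss valuations.

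This reduction and the proof of Proposition \ref{key} are our contribution. The rational case of the proposition falls under a theorem of Bosch, Dwork and Robba \cite{BDR}. Veneziano and Zannier \cite{VZ} give an elementary proof of that theorem for algebraic series in one variable in characteristic zero, and announce a result on the rationality of the valuative radius of convergence of such series. Studying a root through the values of the polynomial at approximate roots is an old method, going back to Newton--Puiseux expansions and to pseudo-convergent sequences \cite{Ka}.

The other ingredients are adapted from \cite{AS} and proved again below: points modulo $\pi^a$ (Lemmas 3.2 and 3.17 there), monogenic towers (Proposition 9.1), the lifting of components (Proposition 6.2), the monogenic computation (Lemma 6.6), the decomposition under tame base change (Proposition 9.8) and the induction on discriminants (Lemma A.1). We do not revisit the general continuity theorem of \cite[\S5]{AS}, nor the study of special fibers in \cite[\S\S7--8]{AS}; neither is needed for (i)--(v).

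\medskip
\noindent{\it Notation.}\
Let $\Omega$ be a separable closure of $K$, so that $G=\Gal(\Omega/K)$, and let $\pi$ be a uniformizer of $K$. The completion $C$ of $\Omega$ is algebraically closed. Its valuation $v$, normalized by $v(\pi)=1$, has value group $\QQ$ and valuation ring $\co$. For rational $a$, we put $\fm^a=\{x\in C;\ v(x)\geq a\}$ and $D^{n,(a)}=(\fm^a)^n$; for $a>0$, we put $U^a=1+\fm^a$. For a finite extension $L\subset\Omega$ of $K$, we write $\co_L$ for its valuation ring, $k_L$ for its residue field, $G_L=\Gal(\Omega/L)$ and $\cF(L)=\Hom_K(L,\Omega)$.

Affinoid varieties are taken over $C$, so that ``component'' means geometric connected component. We use these basic facts from \cite{BGR}. An affinoid sub-domain is determined by its points. The components of an affinoid variety are finite in number and correspond to the primitive idempotents of its algebra. Each member of a finite partition into affinoid sub-domains is a union of components. A function on a closed polydisc is a unit if and only if it has no zero, if and only if its constant term strictly dominates every other term.

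For the elementary structure of extensions of $K$ we refer to \cite{Se} and \cite[Chapter II]{Ne}. In particular $[L:K]=ef$, finite inertia groups are solvable, and a tame extension is obtained from an unramified one by extracting a root of a uniformizer, of order invertible in $k_K$.

\section{The main constructions}

In this section $L$ is a finite separable extension of $K$ and $a>0$ is rational.

\subsection{The non-logarithmic construction}

A {\em presentation} of $L$ is a system $Z=(z_1,\dots,z_n)$ of generators of the $\co_K$-algebra $\co_L$. If $I_Z\subset\co_K[X_1,\dots,X_n]$ is its ideal of relations, the affinoid variety of \cite{AS} is
\[
X^a_Z=\{x\in\co^n;\ v(f(x))\geq a\text{ for all }f\in I_Z\}.
\]
Put $H^a(L)=\Hom_{\co_K}(\co_L,\co/\fm^a)$. We regard residue classes as subsets of $C$. Then $X^a_Z$ is the disjoint union of the closed polydiscs $D_Z(\alpha)=\prod_i\alpha(z_i)$, for $\alpha\in H^a(L)$.

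\subsection{The logarithmic construction}

In the logarithmic case, a presentation also includes a subset $P\subset\{1,\dots,n\}$ such that $z_i\neq0$ for $i\in P$, and $z_\iota$ is a uniformizer for some $\iota\in P$. Let $e$ be the ramification index of $L/K$ and $e_i=e\,v(z_i)$. For $i,j\in P$, choose $g_i,h_{ij}\in\co_K[X]$ lifting the units $z_i^e/\pi^{e_i}$ and $z_j^{e_i}/z_i^{e_j}$. The sub-domain $X^a_{Z,\log}$ of $X^a_Z$, denoted $Y^a_{Z,P}$ in \cite{AS}, is defined by
\[
v(x_i^e-\pi^{e_i}g_i(x))\geq a+e_i,\qquad
v(x_j^{e_i}-x_i^{e_j}h_{ij}(x))\geq a+e_ie_j/e .
\]
Since $g_i(x)$ and $h_{ij}(x)$ are units for $x\in X_Z^a$, these conditions amount to
\begin{equation}\label{logeq}
x_i^e\in\pi^{e_i}g_i(x)U^a,\qquad x_j^{e_i}\in x_i^{e_j}h_{ij}(x)U^a\qquad(i,j\in P).
\end{equation}

Let $H^a_{\log}(L)$ be the set of pairs $(\alpha,\mu)$, where $\alpha\in H^a(L)$ and $\mu:L^\times\to C^\times/U^a$ is a homomorphism extending the natural map on $K^\times$, such that $\mu(z)\subset\alpha(z)$ for all nonzero $z\in\co_L$. This inclusion is an equality when $z$ is a unit. Given $\alpha\in H^a(L)$, a uniformizer $\varpi$ of $L$ and a nonzero $y\in\alpha(\varpi)$, the formula
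\begin{equation}\label{mu}
\mu(u\varpi^m)=\alpha(u)y^m\qquad(u\in\co_L^\times,\ m\in\mathbb Z)
\end{equation}
defines such a pair if and only if $\pi\in\mu(\pi)$.

\begin{lem}\label{discs}
The variety $X^a_{Z,\log}$ is the disjoint union of the closed polydiscs
\[
D_Z(\alpha,\mu)=\prod_{i\in P}\mu(z_i)\times\prod_{i\notin P}\alpha(z_i),\qquad(\alpha,\mu)\in H^a_{\log}(L).
\]
\end{lem}

\begin{proof}
A point $x\in D_Z(\alpha,\mu)$ determines $\alpha$, and then $\mu$ by (\ref{mu}) with $\varpi=z_\iota$ and $y=x_\iota$. Applying $\mu$ to $z_i^e=\pi^{e_i}g_i(Z)$ and $z_j^{e_i}=z_i^{e_j}h_{ij}(Z)$ shows that $x$ satisfies (\ref{logeq}). Conversely, define $\alpha$ and $\mu$ in this way from a point $x\in X^a_{Z,\log}$. For $i=\iota$, the conditions (\ref{logeq}) say that $\pi\in\mu(\pi)$ and that $x_j\in\mu(z_j)$ for $j\in P$.
\end{proof}

\subsection{The filtrations}

From now on, the subscript $*$ is either empty or $\log$. Polydiscs are connected, so the components of $X^a_{Z,*}$ correspond to the classes of an equivalence relation $\sim$ on $H^a_*(L)$.

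\begin{lem}\label{funct}
Let $u:E\to L$ be a $K$-embedding. For any presentations $Z$ of $L$ and $Z'$ of $E$, the restriction map $H^a_*(L)\to H^a_*(E)$ respects $\sim$. In particular, $\sim$ is independent of the presentation.
\end{lem}

\begin{proof}
Write $u(z'_j)=q_j(Z)$ with $q_j\in\co_K[X]$. In the logarithmic case, for $j\in P'$, take for $q_j$ a power of $X_\iota$ times a lifting of a unit. Then $q=(q_j)$ maps $D_Z(\xi)$ into $D_{Z'}(\xi\circ u)$ for every $\xi\in H^a_*(L)$. Hence it is a morphism $X^a_{Z,*}\to X^a_{Z',*}$, and it sends components into components.
\end{proof}

Thus $\cF^a_*(L)=\pi_0(X^a_{Z,*})=H^a_*(L)/\!\sim$ is a functor of $L$. It is the functor of \cite{AS}, whose transition maps are coordinate projections and are therefore given by restriction. The group $G$ acts on it through its action on $C$. The points $\sigma(Z)\in X^a_{Z,*}$ define an equivariant map $\cF(L)\to\cF^a_*(L)$, and we write $\sigma\sim\tau$ for embeddings with the same image.

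\begin{teo}\label{fil}
There is a unique family $(G^a_*)_{a\in\QQ_{>0}}$ of closed normal subgroups of $G$ such that, for all $L$ and $a$, the map $\cF(L)\to\cF^a_*(L)$ induces a bijection $\cF(L)/G^a_*\simeq\cF^a_*(L)$. This family is decreasing and its intersection is trivial.
\end{teo}

For real $a$, let $G_*^{a+}$ be the closure of $\bigcup_{b>a}G^b_*$ (if $a\geq0$), and let $G_*^{a-}=\bigcap_{0<b<a}G_*^b$ (if $a>0$), with $b$ rational.

\begin{teo}\label{rational}
Let $a>0$ be real. If $a\in\QQ$, then $G^{a-}_*=G^a_*$. Otherwise $G^{a-}_*=G^{a+}_*$.
\end{teo}

\begin{prop}\label{properties}
Let $a>0$ be rational.
\begin{itemize}
\item[\rm 1)] $G^{a+1}\subset G^a_{\log}\subset G^a$.
\item[\rm 2)] If $K'\subset\Omega$ is finite over $K$ with ramification index $m$, then $G^{ma}_{K',*}\subset G^a_*$. Equality holds if $K'/K$ is unramified, or if $*=\log$ and $K'/K$ is tame.
\item[\rm 3)] If $k_K$ is perfect, then $G^a=G_{\cl}^{a-1}$ and $G^a_{\log}=G^a_{\cl}$, where $(G^a_{\cl})$ is the classical filtration in the upper numbering.
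\item[\rm 4)] $G^a$ is the inertia group if $a\leq1$. Both $G^{1+}$ and $G^{0+}_{\log}$ are equal to the wild inertia group $\cP$.
\end{itemize}
\end{prop}

These statements are Theorems 3.3, 3.8, 3.11, 3.16 and Propositions 3.7, 3.15 of \cite{AS}. There, the functors are extended to \'etale algebras by disjoint unions, and $G^0_*=G$ by convention. The surjectivity and cocartesian properties required there of a filtration of $\cF$ are immediate from Theorem \ref{fil}.

\section{Continuation of split coverings}

Let $T=(T_1,\dots,T_n)$ and $r\in\mathbb R$. The {\em $r$-weight} of a nonzero term $uT^\nu$ is $v(u)+r|\nu|$. For $f\in C[[T]]$, let $w_r(f)\in[-\infty,+\infty]$ be the infimum of the $r$-weights of its terms. Let $A_r$ be the ring of series having only finitely many terms of $r$-weight below any given bound. It increases with $r$, and for rational $r$ it is the algebra of $D^{n,(r)}$. We put $A_c^\dagger=\bigcup_{r<c}A_r$. We need three remarks.
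\begin{itemize}
\item[(a)] By Gauss's lemma, $w_r$ is a valuation on $A_r$. If $w_b(f)>-\infty$, then $f\in A_r$ for all $r>b$.
\item[(b)] The function $r\mapsto w_r(f)$ is an infimum of non-decreasing affine functions. So it is concave, non-decreasing and right continuous.
\item[(c)] If the non-constant terms of $f\in A_c^\dagger$ all have $c$-weight $>\theta$, then they all have $r$-weight $>\theta$ for $r<c$ close to $c$. Indeed, $f\in A_b$ for some $b<c$, and only finitely many terms have $b$-weight $\leq\theta$.
\end{itemize}

\begin{prop}\label{key}
Let $c$ be a real number, and let $y_1,\dots,y_d\in C[[T]]$ be such that $Q(Y)=\prod_j(Y-y_j)$ has coefficients in $A_c^\dagger$. If the condition
\[
y_j\in A_r\ \text{ for all } j,\qquad y_i-y_j\in A_r^\times\ \text{ for all } i\neq j
\]
holds for every rational $r\geq c$, then it holds for some rational $r<c$.
\end{prop}

\begin{proof}
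For $i\neq j$, every non-constant term of $y_i-y_j$ has $c$-weight $>v(y_i(0)-y_j(0))$. For rational $c$, this is the description of units. For irrational $c$, we get the weak inequality by letting $r$ decrease to $c$, and the weight is irrational. By (c), it therefore suffices to prove that each root lies in $A_c^\dagger$. Suppose that $y=y_1$ does not. Put
\[
\delta_j=v(y(0)-y_j(0)),\qquad\varphi(t)=\sum_{j=1}^d\min(t,\delta_j),\qquad
\cH=\{h\in A_c^\dagger;\ h(0)=y(0)\}.
\]
Here $\delta_1=+\infty$ and the other $\delta_j$ are rational.

\smallskip
{\it Step 1. For $h\in\cH$ and real $r\geq c$, we have}
\begin{equation}\label{herbrand}
w_r(Q(h))=\varphi(w_r(y-h)).
\end{equation}
By (b), we may assume $r>c$. In the sum $h-y_j=(h-y)+(y-y_j)$, we have $w_r(y-y_j)=\delta_j$, and the constant term of the sum has valuation $\delta_j$. Hence $w_r(h-y_j)=\min(w_r(y-h),\delta_j)$, and (\ref{herbrand}) follows from (a). Since $Q(h)\in A_c^\dagger$ and $h\neq y$, both $w_c(y-h)$ and $w_c(Q(h))$ are finite.

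\smallskip
{\it Step 2. Choice of an approximation.} Fix $h\in\cH$ for which the set $J=\{j;\ \delta_j<w_c(y-h)\}$ is as large as possible. We claim that
\begin{equation}\label{gap}
w_c(y-h')<\delta_j\qquad\text{for all }h'\in\cH\text{ and }j\notin J.
\end{equation}
If $c$ is rational, then $y\in A_c$ is the limit of its truncations. So $J=\{2,\dots,d\}$ and the claim is clear. If $c$ is irrational, the maximality of $J$ gives the weak inequality. The series $Q(h')\in A_c$ has no constant term, so $w_c(Q(h'))$ is irrational. By (\ref{herbrand}), $w_c(y-h')$ is irrational too, and cannot equal $\delta_j$.

Fix a real number $t<w_c(y-h)$ exceeding all $\delta_j$ with $j\in J$, and put $s=d-\#J\geq1$. Then
\begin{equation}\label{affine}
\varphi(x)=\varphi(t)+s(x-t)\qquad\text{for }t\leq x<\min_{j\notin J}\delta_j .
\end{equation}

{\it Step 3. There is $b<c$ such that $w_b(g)\geq t$ implies $w_b(Q(h+g))\geq\varphi(t)$.} Give the variables $T_i$ weight $c$ and the variable $Y$ weight $t$ in
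\[
Q(h+Y)=\prod_j\bigl(Y+(h-y)+(y-y_j)\bigr)=\sum_iq_iY^i,\qquad q_i\in A_c^\dagger.
\]
Every term of the $j$-th factor has weight at least $\min(t,\delta_j)$, strictly so if it involves $T$. Hence every term of $q_i$ has $c$-weight at least $\varphi(t)-it$, strictly so if it is non-constant. By (c), there is $b<c$ with $w_b(q_i)\geq\varphi(t)-it$ for all $i$. This $b$ has the required property.

\smallskip
{\it Step 4. The contradiction.} Write $y-h=g+z$, where $g$ collects the terms of $b$-weight $\geq t$ and $z$ those of $b$-weight $<t$. Then $h'=h+g$ lies in $\cH$ by (a). So $z=y-h'$ is nonzero, and Step 3 gives $w_b(Q(h'))\geq\varphi(t)$.

We have $w_c(z)\geq w_c(y-h)>t$. By (\ref{gap}) and (b), there is $c'>c$ such that $t<w_r(z)<\min_{j\notin J}\delta_j$ for $c<r<c'$. Fix $r_0$ in this interval. As $z\in A_{r_0}$, it has a term of least $r_0$-weight; let $\ell(r)$ be the $r$-weight of this term. The function
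\[
W(r)=w_r(Q(h'))-\varphi(t)-s(\ell(r)-t)
\]
is finite and concave on $[b,+\infty)$. On $(c,c')$ it equals $s(w_r(z)-\ell(r))$, by (\ref{herbrand}) and (\ref{affine}). So it has a local maximum at $r_0$, with value $0$. By concavity, $W\leq0$ on $[b,+\infty)$. But $w_b(Q(h'))\geq\varphi(t)$ and $\ell(b)<t$, so $W(b)>0$.
\end{proof}

We call an $A_r$-algebra {\em split} if it is a finite product of copies of $A_r$.

\begin{cor}\label{split}
Let $b<c$ be real numbers. For $1\leq i\leq m$, let $Q_i\in A_b[Y_1,\dots,Y_i]$ be monic in $Y_i$ of degree $d_i\geq1$. For $r\geq b$, put $B_r=A_r[Y_1,\dots,Y_m]/(Q_1,\dots,Q_m)$. If $B_r$ is split for every rational $r\geq c$, then it is split for some rational $r\in(b,c)$.
\end{cor}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $r\geq c$ be rational, put $d=d_1\cdots d_m$, and let $p_1,\dots,p_d:B_r\to A_r$ be the projections. At each $x\in D^{n,(r)}$ they give $d$ distinct solutions of the system $(Q_i)$. A root of $Q_1$ at $x$ extends to at most $d/d_1$ solutions, so the series $p_k(Y_1)$ take at least $d_1$ distinct values at $x$. On the other hand, $Q_1$ has at most $d_1$ roots in the domain $C[[T]]$. So it has exactly $d_1$ roots $y_j$ there, they lie in $A_r$, and their differences have no zero on $D^{n,(r)}$.

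By Proposition \ref{key}, there is $b'\in(b,c)$ such that the $y_j$ lie in $A_{b'}$ and differ by units of $A_{b'}$. For $r\geq b'$, the Chinese remainder theorem gives $B_r=\prod_jB_r/(Y_1-y_j)$. Each factor is defined by $m-1$ equations of the same kind over $A_{b'}$, and is split for rational $r\geq c$. We conclude by induction.
\end{proof}

\section{Ramification of monogenic towers}

\begin{prop}\label{tower}
Let $E/K$ be finite separable with a presentation $Z$, and let $L/E$ be finite Galois. There exist a presentation $Z'=(Z,z'_1,\dots,z'_m)$ of $L$, rational numbers $\varepsilon_i\geq0$, and polynomials $F_i\in\co_K[X,Y_1,\dots,Y_i]$ monic in $Y_i$, such that $Y_i\mapsto z_i'$ identifies $\co_E[Y]/(F_1(Z,Y),\dots,F_m(Z,Y))$ with $\co_L$ and, for all rational $a>0$,
\[
X^a_{Z',*}=\{(x,y)\in X^a_{Z,*}\times\co^m;\ v(F_i(x,y))\geq a+\varepsilon_i\text{ for all }i\}.
\]
\end{prop}

\begin{proof}
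As the inertia group is solvable, $L/E$ is an unramified extension followed by extensions of prime degree. It suffices to treat one step. Either its ramification index is $1$ and its residue extension is simple, or it is totally ramified. Accordingly $\co_L=\co_E[z']$, where $z'$ lifts a generator of the residue extension or is a uniformizer. Let $F\in\co_K[X,Y]$ be a monic lifting of its minimal polynomial.

Since $I_{Z'}=(I_Z,F)$, we can take $\varepsilon=0$ in the non-logarithmic case. The same is true in the logarithmic case when the ramification index is $1$: we keep the set $P$, and the conditions (\ref{logeq}) do not change.

In the remaining case we add the index of $z'$ to $P$. The minimal polynomial is Eisenstein, so we may take $F=Y^d-X_\iota R(X,Y)$, where $R(Z,z')=z'^d/z_\iota$ is a unit. Put $\varepsilon=v(z_\iota)$. If $(x,y)\in D_{Z'}(\alpha',\mu')$, then $x\in X^a_{Z,\log}$ by restriction to $E$, and applying $\mu'$ gives
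\begin{equation}\label{eis}
y^d\in x_\iota R(x,y)U^a.
\end{equation}
Thus $v(F(x,y))\geq a+\varepsilon$. Conversely, assume this inequality, with $x\in D_Z(\alpha,\mu)$ and $y\in\co$. Then $\alpha$ extends to $\alpha'\in H^a(L)$ with $y\in\alpha'(z')$. So $R(x,y)$ is a unit and (\ref{eis}) holds. Define $\mu'$ from $\alpha'$, $z'$ and $y$ by (\ref{mu}). By (\ref{eis}), $\mu'(z_\iota)=x_\iota U^a$, so $\mu'$ extends $\mu$. Hence $(\alpha',\mu')\in H^a_{\log}(L)$ and $(x,y)\in D_{Z'}(\alpha',\mu')$.
\end{proof}

Choose $\lambda_i\in C$ of valuation $\varepsilon_i$, and consider the morphism
\begin{equation}\label{cover}
f:X^a_{Z',*}\longrightarrow X^a_{Z,*}\times D^{m,(a)},\qquad(x,y)\longmapsto\bigl(x,(F_i(x,y)/\lambda_i)_i\bigr).
\end{equation}
If $A$ is the algebra of the target, that of the source is $A\langle Y\rangle/(F_i-\lambda_iT_i)$. The equations are monic with integral coefficients, so by division this is $A[Y]/(F_i-\lambda_iT_i)$, a free $A$-module of rank $[L:E]$. For $E=K$ we use $Z=(\pi)$. Then $X^a_{Z,*}$ is the disc $v(x-\pi)\geq a+\varepsilon_0$, with $\varepsilon_0=1$ in the logarithmic case and $\varepsilon_0=0$ otherwise.

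\begin{cor}\label{lift}
Let $K\subset E\subset L$, with $L/K$ finite Galois. The map $\cF(E)\to\cF^a_*(E)$ is surjective, and restriction maps each equivalence class in $\cF(L)$ onto an equivalence class in $\cF(E)$.
\end{cor}

\begin{proof}
The algebra of a component $V$ of $X^a_{Z',*}$ is a direct summand of a finite free $A$-module, so its rank is locally constant. Hence $f$ maps $V$ {\em onto} $V_0\times D^{m,(a)}$ for some component $V_0$ of $X^a_{Z,*}$. For $\sigma\in\cF(E)$, the fiber of $f$ above $(\sigma(Z),0)$ consists of the extensions of $\sigma$ to $L$. So every embedding in $V_0$ extends to an embedding in $V$, which proves the second assertion. Taking $E=K$, we see that every $V$ contains an embedding. For general $E$, the surjectivity of $f$ then shows that every $V_0$ contains one.
\end{proof}

\subsection{Example: a single generator}

Let $L/K$ be finite separable, $z\in\co_L$ and $\sigma\in\cF(L)$. For $0\leq t\leq+\infty$, put
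\[
\varphi_z(t)=\sum_{\tau\in\cF(L)}\min(t,v(\sigma z-\tau z)).
\]
This is an increasing bijection of $[0,+\infty]$. It is independent of $\sigma$, because $G$ is transitive on $\cF(L)$.

\begin{lem}\label{mono}
If $\sigma,\tau\in\cF(L)$ have the same image in $\cF^a(L)$, then $a\leq\varphi_z(v(\sigma z-\tau z))$. The converse holds if $\co_L=\co_K[z]$.
\end{lem}

\begin{proof}
Let $Q=\prod_\tau(X-\tau z)\in\co_K[X]$. Given $x\in\co$, choose $\rho\in\cF(L)$ with $v(x-\rho z)$ maximal. Then $v(x-\tau z)=\min(v(x-\rho z),v(\rho z-\tau z))$ for all $\tau$, so $v(Q(x))=\varphi_z(v(x-\rho z))$. Thus the domain $v(Q(x))\geq a$ is the union of the discs $\rho z+\fm^t$, where $\varphi_z(t)=a$, and these discs are its components. If $z$ occurs in $Z$, the corresponding coordinate maps $X^a_Z$ to this domain. If $Z=(z)$, the two are equal.
\end{proof}

\subsection{Proofs of \ref{fil} and \ref{rational}}

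\begin{proof}[Proof of Theorem \ref{fil}]
Let $L/K$ be finite Galois with group $\Gamma=\cF(L)$. The relation $\sim$ on $\Gamma$ is invariant under left translations, by the action of $G$, and under right translations, by Lemma \ref{funct}. So it is congruence modulo a normal subgroup $\Gamma^a_*$. By Corollary \ref{lift}, $\cF^a_*(E)=\cF(E)/\Gamma^a_*$ for every sub-extension $E$. In particular, $\Gamma^a_*$ maps onto $\Gal(E/K)^a_*$ when $E/K$ is Galois. The inverse limit $G^a_*$ of these groups maps onto each of them, and so has the required property. It is unique, since a closed subgroup is determined by its images in the finite quotients of $G$.

The family is decreasing because the varieties $X^a_{Z,*}$ are. Lemma \ref{mono}, applied to an integral primitive element of $L$, gives $\Gamma^a=1$ for large $a$. As $X^a_{Z,\log}\subset X^a_Z$, we also have $\Gamma^a_{\log}=1$ for large $a$.
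\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
With $L$ and $\Gamma$ as above, let $c(L)\geq0$ be the infimum of the rational $r>0$ such that $\Gamma^r_*=1$. Take $E=K$ in (\ref{cover}), and use the coordinate $T_0=(x-\pi)/\lambda_0$ on the first factor, where $v(\lambda_0)=\varepsilon_0$. For rational $r>0$, the algebra of $X^r_{Z',*}$ becomes
\[
B_r=A_r[Y_1,\dots,Y_m]\big/\bigl(F_i(\pi+\lambda_0T_0,Y)-\lambda_iT_i\bigr)_{1\leq i\leq m},
\]
where $A_r$ is formed with the variables $T_0,\dots,T_m$. The equations are polynomials independent of $r$. The algebra $B_r$ is free of rank $\#\Gamma$ over $A_r$, and has $[\Gamma:\Gamma^r_*]$ primitive idempotents. So it is split if and only if $\Gamma^r_*=1$.

If $c(L)>0$, Corollary \ref{split} shows that $B_r$ cannot be split for all rational $r\geq c(L)$. But it is split for all rational $r>c(L)$. Therefore, in all cases, $c(L)$ is rational and
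\[
G^r_*\subset G_L\iff c(L)<r\qquad(r\in\QQ_{>0}).
\]
For real $a>0$, it follows that $G^{a+}_*\subset G_L$ if and only if $c(L)\leq a$ and, by compactness, that $G^{a-}_*\subset G_L$ if and only if $c(L)<a$. This proves the theorem, since a closed normal subgroup is the intersection of the open normal subgroups containing it.
\end{proof}

\section{Base change and inertia}

\begin{lem}\label{bc}
Assertion $2)$ of Proposition $\ref{properties}$ holds.
\end{lem}

\begin{proof}
Let $L\supset K'$ be finite Galois over $K$. A presentation $Z$ of $L$ over $K$ is also one over $K'$. Let $X=X^a_{Z,*}$, and let $X'$ be the variety attached to $L/K'$, $Z$ and the index $ma$. The normalized valuation of $K'$ is $mv$. Hence $X'$ is the union of the polydiscs $D_Z(\xi)$ for those $\xi\in H^a_*(L)$ whose restriction to $K'$ is induced by the inclusion $K'\subset\Omega$. In particular $X'\subset X$, so $\Gal(L/K')^{ma}_*\subset\Gal(L/K)^a_*$.

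Suppose that $\cF(K')\to H^a_*(K')$ is bijective. Then the variety attached to $K'/K$ is a finite disjoint union of polydiscs, and $\sim$ is equality on $H^a_*(K')$. By Lemma \ref{funct}, $X'$ is a union of components of $X$. Moreover, the embeddings lying in $X'$ fix $K'$. So the inclusion of groups is an equality. We then pass to the limit over $L$.

It remains to check the bijectivity in the two stated cases. If $K'/K$ is unramified, it follows from Hensel's lemma, since $\mu$ is then determined by $\alpha$. If $K'/K$ is tame, write $\co_{K'}=\co_{K_0}[\varpi]$, where $K_0/K$ is unramified and $\varpi^m=\pi_0$ is a uniformizer of $K_0$. A pair $(\alpha,\mu)\in H^a_{\log}(K')$ is determined by $\mu(\varpi)$ and by its restriction to $K_0$, which comes from a unique $\sigma_0\in\cF(K_0)$. The $m$-th power map is bijective on $U^a$, so $\mu(\varpi)$ contains exactly one $m$-th root of $\sigma_0(\pi_0)$. Thus $(\alpha,\mu)$ comes from exactly one embedding.
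\end{proof}

\begin{lem}\label{classical}
Let $L/K$ be finite Galois with group $\Gamma$ and separable residue extension. Then $\Gamma^a=\Gamma_{\cl}^{a-1}$ and $\Gamma^a_{\log}=\Gamma_{\cl}^a$ for rational $a>0$.
\end{lem}

\begin{proof}
By Lemma \ref{bc}, we may assume $L/K$ totally ramified, of degree $e$. Then $\co_L=\co_K[z]$ for a uniformizer $z$. For $u>-1$, the lower numbering group is $\Gamma_u=\{\sigma;\ v(\sigma z-z)\geq(u+1)/e\}$, and the Herbrand function satisfies $\varphi_{L/K}(u)+1=\varphi_z((u+1)/e)$ by \cite[IV, \S3, Lemma 3]{Se}. Choose $u$ with $\varphi_{L/K}(u)=a-1$. Lemma \ref{mono} gives $\Gamma^a=\Gamma_u=\Gamma_{\cl}^{a-1}$.

The minimal polynomial of $z$ has the form $X^e-\pi g(X)$ with $g\in\co_K[X]$. So $X^a_{Z,\log}=X^{a+1}_Z$ for $Z=(z)$, and $\Gamma^a_{\log}=\Gamma^{a+1}$.
\end{proof}

\begin{prop}\label{wild}
We have $G^{1+}=\cP$.
\end{prop}

\begin{proof}
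By Lemma \ref{classical}, $G^{1+}$ acts trivially on tame Galois extensions, so $G^{1+}\subset\cP$. Conversely, let $L/K$ be a finite Galois extension on which $G^{1+}$ acts trivially. We show that $\cP$ acts trivially on $L$. We argue for all $K$ at once, by lexicographic induction on the pair formed by the valuation of the discriminant of $L/K$ and the degree $[k_L:k_K]$.

If $k_L/k_K$ is separable, Lemma \ref{classical} applies. Otherwise, let $p$ be the residue characteristic. As $k_L/k_K$ is normal, there is $u\in\co_K$ whose residue is a $p$-th power in $k_L$ but not in $k_K$. Let $K_1=K(y)$, where $y$ is a root of the separable polynomial $Y^p-\pi Y-u$. This polynomial is irreducible modulo $\pi$. So $K_1/K$ has degree $p$ and ramification index $1$, and $\co_{K_1}=\co_K[y]$.

Let $\delta$ be the largest valuation of a difference of two distinct conjugates of $y$. The conjugates have the same residue, so $\delta>0$, and
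\[
\varphi_y(\delta)=v(py^{p-1}-\pi)+\delta>1.
\]
By Lemma \ref{mono}, $G^{1+}$ acts non-trivially on $\cF(K_1)$. It acts transitively, because it is normal in $G$ and $p$ is prime. This has two consequences: $\cP=G^{1+}\cdot(\cP\cap G_{K_1})$, and $L_1=L\otimes_KK_1$ is a field.

The order $\co_L[y]$ of $L_1$ is local with residue field $k_L$. Its discriminant over $\co_{K_1}$ is generated by that of $L/K$. If this order is not maximal, the discriminant of $L_1/K_1$ has smaller valuation than that of $L/K$. If it is maximal, the valuation is the same and the residue degree is divided by $p$. By Lemma \ref{bc}, $G_{K_1}^{1+}\subset G^{1+}\cap G_{K_1}$ acts trivially on $L_1$. By induction, so does the wild inertia group $\cP\cap G_{K_1}$ of $K_1$. Hence $\cP$ acts trivially on $L$.
\end{proof}

\subsection{Proof of \ref{properties}}

For 1), take a presentation with $P=\{\iota\}$ and $h_{\iota\iota}=1$. Since $X_\iota^e-\pi g_\iota\in I_Z$, we have $X^{a+1}_Z\subset X^a_{Z,\log}\subset X^a_Z$, which gives the two inclusions. Assertions 2) and 3) follow from Lemmas \ref{bc} and \ref{classical}.

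For 4), Proposition \ref{wild} gives $G^{1+}=\cP$. If $a\leq1$, then $G^a$ and the inertia group both contain $\cP$, and they have the same image in every finite tame quotient by Lemma \ref{classical}. So they are equal. Finally, $G^{0+}_{\log}\supset G^{1+}=\cP$ by 1), while 2) shows that $G^{0+}_{\log}\subset G_{K'}$ for every finite tame extension $K'$ of $K$. Hence $G^{0+}_{\log}=\cP$. \hfill$\Box$

\end{document}
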